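\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
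\title{Unlikely intersections with isogeny orbits without height bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a non-isotrivial abelian scheme over a curve whose generic fiber is isogenous to a product of elliptic curves, and a finite-rank subgroup of a fixed abelian variety, all over the algebraic numbers. Transport the subgroup to the fibers by all possible isogenies. Under additional assumptions on the elliptic factors, Dill determined the subvarieties in which the resulting points can be Zariski dense. We give a short proof of his theorem and remove the additional assumptions. We need neither the Vojta-R\'emond inequality nor any bound for the height of the points. Instead, we count one Galois orbit at a time and treat an elliptic logarithm as a parameter in the Pila-Wilkie theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

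Unless another field is named, varieties are defined over $\Qbar\subset\CC$ and identified with their sets of $\Qbar$-points. Subvarieties are closed. Let $\pi:\cA\to S$ be an abelian scheme of relative dimension $g$ whose base is a smooth irreducible curve. We write $F$ for an algebraic closure of $\Qbar(S)$, and a subscript $\xi$ indicates a generic fiber, regarded over $F$. For an abelian variety $A$ over $F$ with $F/\Qbar$-trace $(A^{F/\Qbar},\Tr)$, we put
\[ \Lambda(A)=A_{\tors}+\Tr\bigl(A^{F/\Qbar}(\Qbar)\bigr). \]
We say that $\cA$ is isotrivial if the trace map of $\cA_\xi$ is onto.

Let $A_0$ be an abelian variety of dimension $g$ and let $\Gamma\subset A_0$ be a subgroup of finite rank, for example the division hull of a finitely generated group. Its isogeny orbit in $\cA$ is the set
\[ \cA_\Gamma=\{\phi(\gamma);\ \gamma\in\Gamma,\ s\in S,\ \phi:A_0\to\cA_s \text{ an isogeny}\}. \]
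We prove the following.

\begin{thm}\label{thm:main}
Assume that $\cA$ is not isotrivial and that $\cA_\xi$ is isogenous over $F$ to a product of elliptic curves. Let $\cV$ be an irreducible subvariety of $\cA$ in which $\cA_\Gamma\cap\cV$ is Zariski dense. Then either
\begin{enumerate}[label=(\roman*)]
\item $\cV=p+B$ for some $s\in S$, some $p\in\cA_\Gamma\cap\cA_s$, and some abelian subvariety $B\subset\cA_s$, or
\item $\pi(\cV)=S$, and each irreducible component of $\cV_\xi$ has the form $v+B$ with $v\in\Lambda(\cA_\xi)$ and $B$ an abelian subvariety of $\cA_\xi$.
\end{enumerate}
\end{thm}

This contains the main result of Dill's article \cite{Dill20}, Theorem 1.3, and with it Theorem 1.1 there. Dill assumes in addition that $A_0$ is isogenous to $E_0^{g-g'}\times E_1\times\cdots\times E_{g'}$ with pairwise non-isogenous elliptic curves $E_i$, that $E_0$ has no CM unless $g-g'=1$, and that $\Hom(\cA_\xi^{F/\Qbar},E_0)=0$. These conditions play no role here.

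The theorem is a case of the Andr\'e-Pink-Zannier conjecture as formulated in \cite{Dill21}, Conjecture 1.1. Before \cite{Dill20}, results were available when $\cV$ is a curve (Lin-Wang \cite{LW}, Gao \cite{GaoAPZ}, Dill \cite{Dill21}) and when $\Gamma$ has rank zero (Habegger \cite{Hab}, Pila \cite{Pila14}, Gao \cite{GaoAPZ}). In the recent preprint \cite{Ric}, which builds on work with Yafaev \cite{RY}, Richard obtains a far more general theorem for the universal abelian variety.

Both \cite{Dill20} and \cite{Ric} use the Pila-Zannier strategy \cite{PZ}, and both first bound the height of a point $p\in\cA_\Gamma\cap\cV$ outside a degenerate locus. In \cite{Dill20}, the bound is needed because $p=\phi(\gamma)$ is recorded by the matrix of $\phi$ together with the coordinates of $\gamma$ in a basis of $\Gamma\otimes\mathbb{Q}$. In both articles it is deduced from a generalized Vojta-R\'emond inequality, and this is the longest part of the proof. It is also the source of Dill's additional conditions.

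Our observation is that the coordinates of $\gamma$ need not be recorded. The counting argument only compares Galois conjugates of one point $p$. Over a suitable number field, the conjugates of $\gamma$ differ from $\gamma$ by torsion points, whose orders are polynomially bounded in the degree of $\gamma$. So one logarithm $w$ of $\gamma$, together with rational numbers of small height, describes the whole Galois orbit of $p$. We know nothing about the arithmetic of $w$, but this does no harm, since the constant in the Pila-Wilkie theorem is uniform in real parameters. No Weil height or N\'eron-Tate height appears below.

The other ideas are not new. Counting the matrices of isogenies goes back to Habegger and Pila \cite{HP} and was developed in \cite{Pila14}, \cite{Orr}, and \cite{GaoAPZ}. That conjugate division points differ by torsion is the starting point of Kummer theory; it underlies the passage from finitely generated groups to groups of finite rank in the work of Hindry \cite{Hin} and McQuillan \cite{McQ}. The geometric steps in Sections \ref{sec:reduction} and \ref{sec:proof} are shortened versions of steps in Section 3 of \cite{Dill20}, and we prove them in full. As in \cite{Dill20}, we quote the Mordell-Lang theorem for a single abelian variety, of which case (i) is an instance. We use no uniform or quantitative version of it.

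Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:reduction} reduces the theorem to subvarieties of a power of an elliptic modular surface that have finite generic stabilizer. Section \ref{sec:bounds} describes a Galois orbit in terms of one logarithm. We count in Section \ref{sec:pz} and conclude in Section \ref{sec:proof}.

\section{Preliminaries and notation}\label{sec:prelim}

The group $\Lambda(A)$ is divisible and contains $A_{\tors}$. Hence it contains every point that has a positive multiple in it. By the universal property of the trace, a homomorphism $A\to A'$ maps $\Lambda(A)$ into $\Lambda(A')$.

\begin{thm}[Mordell-Lang; \cite{Fal}, \cite{Hin}]\label{thm:ml}
Let $V$ be an irreducible subvariety of an abelian variety over an algebraically closed field of characteristic zero. If a subgroup of finite rank meets $V$ in a Zariski dense set, then $V$ is a translate of an abelian subvariety.
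\end{thm}

\begin{thm}\label{thm:estimates}
Let $E$ be an elliptic curve over a number field $K$. There are $c,\kappa>0$, depending only on $E$ and $K$, such that the following hold for every finite extension $L$ of $K$.
\begin{enumerate}[label=(\alph*)]
\item If an elliptic curve $E'$ over $L$ is isogenous to $E$ over $\Qbar$, then there is an isogeny $E'\to E$ over $\Qbar$ of degree at most $c[L:K]^\kappa$.
\item Every torsion point of $E(L)$ has order at most $c[L:K]^\kappa$.
\end{enumerate}
\end{thm}

Part (a) is the isogeny estimate of Masser and W\"ustholz \cite{MW}; see \cite{GR}, Th\'eor\`eme 1.4. Part (b) is due to Masser \cite{Mas}.

Let $\cE\to Y$ be the universal elliptic curve over the connected modular curve $Y=Y(4)$. Every elliptic curve over $F$ is its fiber over some point of $Y(F)$. The Cartesian power $\cE^g$ is an abelian scheme over $Y^g$, whose structural morphism we also call $\pi$. By a \emph{coset} we mean a translate of a positive-dimensional abelian subvariety of a closed fiber of $\cE^g$.

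Let $\HH$ be the upper half plane. The standard uniformization $e:\HH\times\CC\to\cE(\CC)$ identifies $\CC/(\ZZ+\tau\ZZ)$ with a fiber of $\cE$ for each $\tau\in\HH$. We denote its $g$-th power by $u:(\HH\times\CC)^g\to\cE^g(\CC)$. Let $\cF$ be a union of finitely many $\SL_2(\ZZ)$-translates of
\[ \cF_0=\{\tau\in\HH;\ |\tau|\geq1,\ |\Re\tau|\leq 1/2\} \]
that maps onto $Y(\CC)$, and put
\[ U=\{(\tau,x_1+x_2\tau);\ \tau\in\cF,\ x_1,x_2\in[0,1)\}. \]
``Definable'' refers to the o-minimal structure $\RR_{\mathrm{an},\exp}$. The map $e|_U$ is surjective, and it is definable by Peterzil-Starchenko \cite{PS}.

The height of a point of $\mathbb{Q}^m$ is the largest absolute value of the numerators and denominators of its coordinates, written in lowest terms. We use Pila's form of the Pila-Wilkie theorem \cite{PW} for definable families.

\begin{thm}[\cite{Pila11}, Theorem 3.6]\label{thm:pw}
Let $Z\subset\RR^l\times\RR^m$ be definable and let $\varepsilon>0$. There is a constant $c=c(Z,\varepsilon)$ with the following property. For all $w\in\RR^l$ and $H\geq1$, the rational points of height at most $H$ in the fiber $Z_w\subset\RR^m$ are covered by at most $cH^\varepsilon$ blocks contained in $Z_w$.
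\end{thm}

All we need to know about a block is that it is a point or a connected open subset of a semialgebraic manifold. Any two of its points are therefore joined within it by a continuous semialgebraic path. It is essential for us that $c$ does not depend on $w$.

\begin{thm}[Ax-Lindemann]\label{thm:al}
Let $X\subset(\HH\times\CC)^g$ be semialgebraic and let $\cZ$ be an irreducible component of the Zariski closure of $u(X)$ over $\CC$. Then $\cZ$ is weakly special. In particular, there is an irreducible finite cover $M\to\pi(\cZ)$ such that $\cZ$ is the image in $\cE^g$ of
\[ \mathcal{B}+\theta+\theta_0\subset\cE^g\times_{Y^g}M, \]
where $\mathcal{B}$ is an abelian subscheme, $\theta$ is a torsion section, and $\theta_0$ is a constant section of a constant abelian subscheme.
\end{thm}

For products of elliptic modular surfaces, the Ax-Lindemann theorem is due to Pila (\cite{Pila14}, Theorem 5.1). The formulation above is that of Gao (\cite{GaoAPZ}, Theorem 3.7 and Proposition 1.1, based on \cite{GaoAL}).

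\section{Reduction to the non-degenerate case}\label{sec:reduction}

Let $E_1,\dots,E_g$ be elliptic curves and let $\Gamma_i\subset E_i$ be subgroups of finite rank. To these data we attach the set $\Sigma$ of all points $p=(p_1,\dots,p_g)\in\cE^g$, say with $p_i\in\cE_{y_i}$, such that for each $i$
\begin{equation}\label{eq:sigma}
\text{$\cE_{y_i}$ is isogenous to $E_i$, and every isogeny $\cE_{y_i}\to E_i$ maps $p_i$ into $\Gamma_i$.}
\end{equation}

Let $\eta\in Y^g(F)\setminus Y^g(\Qbar)$. Its Zariski closure over $\Qbar$ is an irreducible curve $T\subset Y^g$, and $\eta$ makes $F$ an algebraic closure of $\Qbar(T)$. Let $P$ be the fiber of $\cE^g$ over $\eta$.

\begin{defn}
An irreducible subvariety $\cW\subset\cE^g$ with $\pi(\cW)=T$ is non-degenerate if each irreducible component of $\cW_\eta$ has finite stabilizer in $P$.
\end{defn}

\begin{thm}\label{thm:nondeg}
If $\cW$ is non-degenerate and $\Sigma\cap\cW$ is Zariski dense in $\cW$, then $\cW_\eta$ is a finite subset of $\Lambda(P)$.
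\end{thm}

\begin{prop}\label{prop:reduction}
Theorem \ref{thm:nondeg} implies Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
For an abelian variety $A$ over $\Qbar$, let $\Gamma(A)$ be the sum of the groups $h(\Gamma)$ with $h\in\Hom(A_0,A)$. It has finite rank since $\Hom(A_0,A)$ is finitely generated. If $\cV$ lies in a fiber $\cA_s$, then $\cA_\Gamma\cap\cV\subset\Gamma(\cA_s)$. By Theorem \ref{thm:ml}, $\cV$ is the translate of an abelian subvariety by any one of its points, and (i) holds.

Now let $\pi(\cV)=S$. Let $V$ be an irreducible component of $\cV_\xi$ and let $B$ be the identity component of its stabilizer. By hypothesis, there are a point $\eta\in Y^g(F)$ and an isogeny $\iota$ from $\cA_\xi$ to the fiber $P$ of $\cE^g$ over $\eta$. As $\cA$ is not isotrivial, $\eta\notin Y^g(\Qbar)$. By Poincar\'e reducibility, there is a homomorphism $f:\cA_\xi\to P$ whose kernel has identity component $B$. Put $W=f(V)$.

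The stabilizer of $W$ is finite. Indeed, its identity component $B'$ lies in $W-W\subset f(\cA_\xi)$, so the identity component $B''$ of $f^{-1}(B')$ maps onto $B'$. The irreducible variety $V+B''$ contains $V$ and lies in $V+\ker f$, which is a finite union of translates of $V$. Hence $V+B''=V$, so $B''\subset B$ and $B'=0$.

Choose a finite extension of $\Qbar(S)$ in $F$ over which $\eta$, $\iota$, $f$, and $V$ are defined. We replace $S$ by a sufficiently small smooth curve with this function field, $\cA$ by its pull-back, and $\cV$ by the closure of $V$. The new $\cV$ is quasi-finite and dominant over the old one, so $\cA_\Gamma\cap\cV$ is still dense. Now $\eta$ extends to a morphism $S\to Y^g$. Above it, $\iota$ and $f$ extend to morphisms $\cA\to\cE^g$ that are isogenies and homomorphisms, respectively, on the fibers. Let $\cW$ be the closure of $f(\cV)$. Then $\pi(\cW)=T$, and the components of $\cW_\eta$ are the conjugates of $W$ under $\Gal(F/\Qbar(T))$. So $\cW$ is non-degenerate.

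Let $p=\phi(\gamma)\in\cA_\Gamma\cap\cV$ and write $f(p)=(q_1,\dots,q_g)$ with $q_i\in\cE_{y_i}$. The product of the $\cE_{y_i}$ is isogenous to $A_0$, so each $\cE_{y_i}$ lies in one of finitely many isogeny classes. As $\cV$ is irreducible, there are elliptic curves $E_1,\dots,E_g$ such that, for a dense set of these $p$, each $\cE_{y_i}$ is isogenous to $E_i$. The image of $q_i$ under any isogeny $\cE_{y_i}\to E_i$ is the image of $\gamma$ under a homomorphism $A_0\to E_i$. Thus $f(p)\in\Sigma$ if we take $\Gamma_i=\Gamma(E_i)$, and $\Sigma\cap\cW$ is dense in $\cW$.

By Theorem \ref{thm:nondeg}, $W$ is a point of $\Lambda(P)$. Hence $V=v+B$, and we may choose $v$ in an abelian subvariety $A'$ with $A'+B=\cA_\xi$ and $A'\cap B$ finite. Since $f|_{A'}$ has finite kernel, there is a homomorphism $f':P\to\cA_\xi$ such that $f'\circ f$ acts on $A'$ as multiplication by some $n\geq1$. Then $nv=f'(f(v))\in\Lambda(\cA_\xi)$, and so $v\in\Lambda(\cA_\xi)$.
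\end{proof}

Non-degeneracy enters through the next lemma. The argument is the one Dill gives for Lemma 3.4 of \cite{Dill20}.

\begin{lem}\label{lem:cosets}
If $\cW$ is non-degenerate, then the union of the cosets contained in $\cW$ is not Zariski dense in $\cW$.
\end{lem}

\begin{proof}
For components $W,W'$ of $\cW_\eta$, only finitely many $t\in P$ satisfy $W+t=W'$. Choose a prime $\ell$ that is not the order of any such $t$ for any $W,W'$. The points of exact order $\ell$ form a subvariety $\mathcal{R}\subset\cE^g$ that is finite over $Y^g$. So the fiberwise sum $\cW+\mathcal{R}$ is closed. By the choice of $\ell$, it contains no component of $\cW_\eta$, and so it does not contain $\cW$. But it contains every coset in $\cW$, since a coset is stable under translation by some point of order $\ell$.
\end{proof}

\section{Bounds for Galois conjugates}\label{sec:bounds}

From now on, $\Sigma$, $T$, and $\cW$ are as in Theorem \ref{thm:nondeg}. Fix a number field $K$ over which $\cE\to Y$, $\cW$, and the $E_i$ are defined. Since $\Gamma_i$ has finite rank, we can also arrange that each of its elements has a positive multiple in $E_i(K)$. For $D\geq1$, the notation $x\preceq D$ means that $x\leq cD^\kappa$, where $c,\kappa>0$ depend only on $K$, $\cF$, and the $E_i$.

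Fix uniformizations $E_i(\CC)=\CC/\Omega_i$. We identify $\CC^g$ with $\RR^{2g}$ by means of bases of the lattices $\Omega_1,\dots,\Omega_g$. Rational points and their heights refer to this identification. For $w,\alpha,\beta,\rho\in\CC^g$ with all $\alpha_i\neq0$, put
\[ \Phi_w(\alpha,\beta,\rho)=\left(\frac{\beta_i}{\alpha_i},\ \frac{w_i+\rho_i}{\alpha_i}\right)_{i=1,\dots,g}\in(\CC\times\CC)^g. \]

The following proposition takes the place of the height bound in \cite{Dill20}.

\begin{prop}\label{prop:orbit}
Let $p\in\Sigma$ and $D=[K(p):K]$. There exists $w\in\CC^g$ such that for every $\sigma\in\Gal(\Qbar/K)$ there is a rational point $a_\sigma\in(\CC^g)^3$ of height $\preceq D$ with
\[ \Phi_w(a_\sigma)\in U^g\quad\text{and}\quad u(\Phi_w(a_\sigma))=\sigma(p). \]
\end{prop}

We first record an elementary estimate.

\begin{lem}\label{lem:lattice}
Let $\Omega\subset\CC$ be a lattice. If $\tau\in\cF$ and $\alpha(\ZZ+\tau\ZZ)$ is a sublattice of index $N$ in $\Omega$, then $|\alpha|,|\alpha\tau|\leq cN$, where $c$ depends only on $\Omega$ and $\cF$.
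\end{lem}

\begin{proof}
If $\tau\in\cF_0$, then $|\tau|\leq2\Im\tau$, and so
\[ |\alpha|\cdot|\alpha\tau|\leq2|\alpha|^2\Im\tau=2N\operatorname{vol}(\CC/\Omega). \]
Both factors on the left are at least the length of a shortest non-zero vector of $\Omega$, and the claim follows. For general $\tau\in\cF$, the basis $(\alpha\tau,\alpha)$ of the sublattice arises from a basis $(\alpha'\tau',\alpha')$ with $\tau'\in\cF_0$ by one of the finitely many matrices used to define $\cF$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
We treat each index $i$ separately. The fiber $\cE_{y_i}$ that contains $p_i$ is defined over $K(p)$. Theorem \ref{thm:estimates}(a) gives an isogeny $\psi:\cE_{y_i}\to E_i$ of degree $N\preceq D$. By \eqref{eq:sigma}, the point $\gamma=\psi(p_i)$ lies in $\Gamma_i$. Let $w_i$ be its representative in a fixed fundamental parallelogram of $\Omega_i$.

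The group $\Gal(\Qbar/K(p))$ acts through a finite quotient on $\Hom(\cE_{y_i},E_i)$, which is free of rank at most $2$. Finite subgroups of $\GL_2(\ZZ)$ have order at most $12$. Hence $[K(\gamma):K]\leq12D$.

Now let $\sigma\in\Gal(\Qbar/K)$. Since $\sigma$ fixes a positive multiple of $\gamma$, the point
\[ t=\sigma(\gamma)-\gamma \]
is torsion. Its degree over $K$ is at most $(12D)^2$. By Theorem \ref{thm:estimates}(b), its order $n$ satisfies $n\preceq D$.

Choose $(\tau,z)\in U$ with $e(\tau,z)=\sigma(p_i)$. The conjugate isogeny $\sigma(\psi):\cE_{\sigma(y_i)}\to E_i$ has degree $N$ and sends $\sigma(p_i)$ to $\gamma+t$. As a map $\CC/(\ZZ+\tau\ZZ)\to\CC/\Omega_i$, it is multiplication by some $\alpha_i\neq0$. Put
\[ \beta_i=\alpha_i\tau,\qquad\rho_i=\alpha_iz-w_i, \]
so that $(\tau,z)=(\beta_i/\alpha_i,(w_i+\rho_i)/\alpha_i)$. The number $\rho_i$ represents $t$. Therefore $\alpha_i$, $\beta_i$, and $n\rho_i$ all lie in $\Omega_i$. Lemma \ref{lem:lattice} gives $|\alpha_i|,|\beta_i|\preceq D$. Since $z\in[0,1)+[0,1)\tau$, we also have
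\[ |\rho_i|\leq|\alpha_i|+|\beta_i|+|w_i|\preceq D. \]
Thus $a_\sigma=(\alpha,\beta,\rho)$ is a rational point of height $\preceq D$.
\end{proof}

\section{Application of the Pila-Zannier strategy}\label{sec:pz}

Call an irreducible curve $\cC\subset\cE^g$ \emph{distinguished} if $\pi(\cC)=T$ and each of the $g$ projections $\cC\to\cE$ either is constant or takes values in the $n$-torsion subscheme $\cE[n]$ for some $n\geq1$.

\begin{prop}\label{prop:pz}
Outside finitely many fibers of $\pi$, every point of $\Sigma\cap\cW$ lies on a coset contained in $\cW$ or on a distinguished curve contained in $\cW$.
\end{prop}

\begin{proof}
The set
\[ Z=\{(w,a)\in\CC^g\times(\CC^g)^3;\ \Phi_w(a)\text{ is defined and lies in }U^g\cap u^{-1}(\cW(\CC))\} \]
is definable. Let $p\in\Sigma\cap\cW$ and $D=[K(p):K]$, and take $w$ from Proposition \ref{prop:orbit}. The $D$ conjugates of $p$ over $K$ lie in $\cW$. So $Z_w$ contains $D$ rational points of height at most $c_1D^\kappa$ whose images under $u\circ\Phi_w$ are these conjugates. By Theorem \ref{thm:pw} with $\varepsilon=1/(2\kappa)$, they are covered by at most $c_2D^{1/2}$ blocks in $Z_w$. None of $c_1$, $\kappa$, $c_2$ depends on $p$.

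Suppose that $D\leq c_2^2$ and write $\pi(p)=(y_1,\dots,y_g)$. By Theorem \ref{thm:estimates}(a) and duality, each $\cE_{y_i}$ is a quotient of $E_i$ by a subgroup of bounded order. This leaves finitely many $j$-invariants, and so finitely many possibilities for $\pi(p)$.

Suppose now that $D>c_2^2$. Then two of the $D$ points lie in the same block. Join them by a continuous semialgebraic path in $Z_w$ and let $X$ be the image of this path under $\Phi_w$. The set $X$ is semialgebraic, and $u(X)$ is a connected subset of $\cW(\CC)$ that contains two distinct conjugates of $p$. Let $q=(q_1,\dots,q_g)$ be one of them. It lies on a component $\cZ\subset\cW$ of the Zariski closure of $u(X)$, and $\dim\cZ>0$ by connectedness. Take $M$, $\mathcal{B}$, $\theta$, and $\theta_0$ as in Theorem \ref{thm:al}.

If $\mathcal{B}\neq0$, then $q$ lies on a coset contained in $\cZ$. This coset is defined over $\Qbar$, because $q$ and all abelian subvarieties of the fiber through $q$ are.

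If $\mathcal{B}=0$, then $\cZ$ is finite over $\pi(\cZ)\subset T$. So $\cZ$ is a curve and $\pi(\cZ)=T$. Consider the $i$-th elliptic factor of $\cE^g\times_{Y^g}M$. If the $i$-th projection $T\to Y$ is constant, then this factor is constant, and so are the $i$-th components of $\theta$ and $\theta_0$. Otherwise the factor is not isotrivial, so it receives no non-zero homomorphism from a constant abelian scheme, and the $i$-th component of $\theta_0$ vanishes. Hence
\[ \cZ\subset\pi^{-1}(T)\cap(\cZ_1\times\cdots\times\cZ_g), \]
where each $\cZ_i$ is $\{q_i\}$ or some $\cE[n]$. The right-hand side is defined over $\Qbar$ and finite over $T$. So $\cZ$ is one of its components. It is thus defined over $\Qbar$ and is a distinguished curve.

Finally, $\Gal(\Qbar/K)$ permutes the cosets in $\cW$ as well as the distinguished curves in $\cW$. What we have shown for $q$ therefore holds for $p$.
\end{proof}

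\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:reduction}, it is enough to prove Theorem \ref{thm:nondeg}. Let $\mathfrak{C}$ be the set of distinguished curves in $\cW$ that meet $\Sigma$. Finitely many fibers are not dense in $\cW$, and by Lemma \ref{lem:cosets} neither are the cosets in $\cW$. So Proposition \ref{prop:pz} shows that the union of the curves in $\mathfrak{C}$ is Zariski dense in $\cW$.

It follows that $\bigcup_{\cC\in\mathfrak{C}}\cC_\eta$ is Zariski dense in $\cW_\eta$. Indeed, its closure is stable under $\Gal(F/\Qbar(T))$, so it is the fiber over $\eta$ of a subvariety of $\cW$. That subvariety contains every $\cC\in\mathfrak{C}$ and hence equals $\cW$.

Write $\eta=(\eta_1,\dots,\eta_g)$, so that $P=\cE_{\eta_1}\times\cdots\times\cE_{\eta_g}$. If $\eta_i\notin Y(\Qbar)$, put $\Gamma_i'=(\cE_{\eta_i})_{\tors}$. If $\eta_i\in Y(\Qbar)$, there is an isogeny $\psi_i:\cE_{\eta_i}\to E_i$ because $\Sigma\cap\cW\neq\emptyset$. In this case we fix one and put
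\[ \Gamma_i'=(\cE_{\eta_i})_{\tors}+\psi_i^{-1}(\Gamma_i)\subset\cE_{\eta_i}(\Qbar). \]
Then $\Gamma'=\Gamma_1'\times\cdots\times\Gamma_g'$ is a subgroup of $\Lambda(P)$ of finite rank.

Let $\cC\in\mathfrak{C}$ and $p\in\Sigma\cap\cC$. The $i$-th coordinate of a point of $\cC_\eta$ is torsion or equal to $p_i$. In the second case $\eta_i\in Y(\Qbar)$, and $p_i\in\Gamma'_i$ by \eqref{eq:sigma}. Therefore $\cC_\eta\subset\Gamma'$.

So $\Gamma'$ meets each irreducible component of $\cW_\eta$ in a Zariski dense set. By Theorem \ref{thm:ml} over $F$, each component is a translate of an abelian subvariety. Its stabilizer is finite, so it is a single point, and this point lies in $\Gamma'\subset\Lambda(P)$. \qed

\begin{thebibliography}{99}

\bibitem{Dill20} G. A. Dill, \emph{Unlikely intersections with isogeny orbits in a product of elliptic schemes}, Math. Ann. 377 (2020), 1509--1545. Numbering as in arXiv:1902.01323.

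\bibitem{Dill21} G. A. Dill, \emph{Unlikely intersections between isogeny orbits and curves}, J. Eur. Math. Soc. 23 (2021), 2405--2438.

\bibitem{Fal} G. Faltings, \emph{The general case of S. Lang's conjecture}, in: Barsotti Symposium in Algebraic Geometry, Perspect. Math. 15, Academic Press, 1994, 175--182.

\bibitem{GaoAPZ} Z. Gao, \emph{A special point problem of Andr\'e-Pink-Zannier in the universal family of abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 231--266. Numbering as in arXiv:1407.5578.

\bibitem{GaoAL} Z. Gao, \emph{Towards the Andr\'e-Oort conjecture for mixed Shimura varieties: the Ax-Lindemann theorem and lower bounds for Galois orbits of special points}, J. Reine Angew. Math. 732 (2017), 85--146.

\bibitem{GR} \'E. Gaudron and G. R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014), 343--403.

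\bibitem{Hab} P. Habegger, \emph{Special points on fibered powers of elliptic surfaces}, J. Reine Angew. Math. 685 (2013), 143--179.

\bibitem{HP} P. Habegger and J. Pila, \emph{Some unlikely intersections beyond Andr\'e-Oort}, Compos. Math. 148 (2012), 1--27.

\bibitem{Hin} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. 94 (1988), 575--603.

\bibitem{LW} Q. Lin and M.-X. Wang, \emph{Isogeny orbits in a family of abelian varieties}, Acta Arith. 170 (2015), 161--173.

\bibitem{Mas} D. W. Masser, \emph{Small values of the quadratic part of the N\'eron-Tate height on an abelian variety}, Compositio Math. 53 (1984), 153--170.

\bibitem{MW} D. Masser and G. W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. (2) 137 (1993), 459--472.

\bibitem{McQ} M. McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. 120 (1995), 143--159.

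\bibitem{Orr} M. Orr, \emph{Families of abelian varieties with many isogenous fibres}, J. Reine Angew. Math. 705 (2015), 211--231.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Uniform definability of the Weierstrass $\wp$ functions and generalized tori of dimension one}, Selecta Math. (N.S.) 10 (2004), 525--550.

\bibitem{Pila11} J. Pila, \emph{O-minimality and the Andr\'e-Oort conjecture for $\mathbb{C}^n$}, Ann. of Math. (2) 173 (2011), 1779--1840.

\bibitem{Pila14} J. Pila, \emph{Special point problems with elliptic modular surfaces}, Mathematika 60 (2014), 1--31.

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.

\bibitem{PZ} J. Pila and U. Zannier, \emph{Rational points in periodic analytic sets and the Manin-Mumford conjecture}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 19 (2008), 149--162.

\bibitem{Ric} R. Richard, \emph{Pink and mixed Hybrid Conjecture for $\mathcal{A}_g$}, preprint (2026), arXiv:2612.15064.

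\bibitem{RY} R. Richard and A. Yafaev, \emph{Hybrid Conjecture in a Mixed Shimura variety}, preprint (2026), arXiv:2604.23376.

\end{thebibliography}

\end{document}
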